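\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mo}{\mathcal O}
\newcommand{\mb}{\mathcal B}
\newcommand{\mc}{\mathcal C}
\newcommand{\mq}{\mathfrak q}
\newcommand{\uq}{\underline{\mathfrak q}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\AAA}{\mathfrak A}
\newcommand{\XX}{X_{16}}
\newcommand{\tx}{\tilde X_{16}}
\newcommand{\ttx}{\tilde X_{5}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\plra}{\dashrightarrow}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{remark}
\newtheorem{obs}{Observation}[section]
\theoremstyle{plain}
\newtheorem{prop}[obs]{Proposition}
\newtheorem{theo}[obs]{Theorem}
\newtheorem{lemm}[obs]{Lemma}

\begin{document}

\title{On the double octic of a web of quadrics through a plane}
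\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cynk and Rams that relates an intersection of four quadrics through a plane in $\PP_7$ to its discriminant double octic. The birational map and the small resolution require only the first of their four assumptions.
\end{abstract}

\maketitle

\section*{Introduction}

A general net of quadrics through a line in $\PP_5$ defines two birational K3 surfaces, namely its base locus and the double plane branched along its discriminant. The analogous objects in dimension three come from a web $W$ of quadrics in $\PP_7$ that contain a plane $\Pi$. They are the base locus $\XX$ and the double cover $\pi_2: X_8\to W=\PP_3$ branched along the discriminant surface $S_8$. Micha{\l}ek \cite{michalek} proved that $\XX$ and $X_8$ are birational for a general web of this kind.

Cynk and Rams \cite{CR} replaced generality with explicit conditions. They attach to the web a matrix $\AAA(x)$, the quintic $X_5=\{\det\AAA(x)=0\}\subset\PP_4$ and a surface $\mb\subset X_5$ (the definitions are recalled below). Their conditions are:

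\smallskip
\noindent
{\bf [A1]:} the singular locus of $\XX$ consists of exactly $10$ points, all of them on $\Pi$,\\
{\bf [A2]:} no four of these points are collinear,\\
{\bf [A3]:} the matrix $\AAA(x)$ has rank at most $2$ at exactly $46$ points of $\mb$,\\
{\bf [A4]:} the singular locus of $S_8$ is finite.
\smallskip

\noindent
Let $\sigma:\tx\to\XX$ and $\psi:\ttx\to X_5$ be the blow-ups along $\Pi$ and $\mb$, and let $\pi$ be induced by the projection from $\Pi$. The main theorem of that paper \cite[Thm~4.6]{CR} states that, under [A1]--[A4], the cubics defining $\mb$ give rise to a small resolution $\hat\phi:\ttx\to X_8$, and that the composition
\begin{equation}\label{eq-chain}
\XX\stackrel{\sigma^{-1}}{\plra}\tx\stackrel{\pi}{\lra}X_5\stackrel{\psi^{-1}}{\plra}\ttx\stackrel{\hat\phi}{\lra}X_8
\end{equation}
is birational. The proof follows \eqref{eq-chain} from left to right. It shows that $\XX$ is nodal, computes the Hodge numbers of $\tx$, finds the fibers of $\pi$, and compares Euler and Milnor numbers to see that $X_5$ is nodal. This yields the smoothness of $\ttx$. The fibers of $\ttx\to\PP_3$ are then found case by case, with the help of a list of curves on $\mb$.

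In this note we start from $\ttx$ and need none of these steps. We consider the complete intersection
$$
Y=\{(x,y)\in\PP_4\times\PP_3 \,:\, y^T\AAA(x)=0\}.
$$
The main point is that [A1] forces $Y$ to be smooth, by a direct application of the Jacobian criterion. It follows that $Y=\ttx$. Over an open subset of $\PP_3$ the threefold $Y$ is given by one binary quadratic form, and completing the square turns it into $X_8$. Finally, the intersection numbers of the two hyperplane classes show that no surface is contracted. The proof never uses [A3], it shows that [A4] follows from [A1], and it needs [A2] only to recognize $\mb$ as a smooth Bordiga sextic.

Several ingredients are known. The matrices and the maps are those of \cite{CR}, and parts a) and c) of Lemma~\ref{lem-ten} reprove facts from \cite[Lemma~1.4]{CR}. For general coefficients, where smoothness comes from Bertini's theorem, complete intersections such as $Y$ and their projections are studied by Brodie, Constantin, Lukas and Ruehle \cite{BCLR}. Katz and Schimannek \cite{KS}, who build on \cite{KKSS}, use them to resolve degenerations of determinantal double octics, and Wang \cite{wang} treats the determinantal resolution of a general quintic $X_5$. The passage to a binary form is the classical hyperbolic reduction (see Kuznetsov and Shinder \cite{KuSh}). Octic discriminants of binary forms appear in \cite{kuehnel}. Our contribution is to carry out this approach for every web that satisfies [A1].

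Sect.~\ref{sect-smooth} shows that $Y$ is smooth. Its projections to $\PP_4$ and $\PP_3$ are the subject of Sect.~\ref{sect-quintic} and Sect.~\ref{sect-fibers}. In Sect.~\ref{sect-main} we derive [A4] and prove the theorem.

\smallskip
\noindent
{\em Convention:} The ground field is $\CC$, and [A1] is assumed throughout. As in \cite{CR}, a point of $\XX$ is singular if the differentials of the four quadrics are dependent there. Vectors are columns, and a nonzero vector also denotes the point it defines in projective space. We write $\fm_p$ for the maximal ideal of a point $p$.

\section{Singularities of the base locus and a smooth complete intersection}\label{sect-smooth}

We use coordinates $(x,z)\in\CC^5\oplus\CC^3$ on $\PP_7$ such that $\Pi=\{x=0\}$. The web is spanned by the quadrics
$$
Q_i(x,z)=x^T\uq_i x+2z^T\fb_i x,\qquad i=0,\dots,3,
$$
where $\uq_i$ is a symmetric $5\times5$ matrix and $\fb_i$ is a $3\times 5$ matrix. Put $\uq(y)=\sum y_i\uq_i$ and $\fb(y)=\sum y_i\fb_i$. Then the quadric $\sum y_iQ_i$ has the matrix
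$$
\mq(y)=\begin{bmatrix}\uq(y)&\fb(y)^T\\ \fb(y)&0\end{bmatrix}.
$$
We define a $3\times4$ matrix $\fa(x)$ and a $5\times4$ matrix $\fc(z)$ of linear forms by the identities
\begin{equation}\label{eq-trilinear}
z^T\fa(x)y=z^T\fb(y)x=x^T\fc(z)y .
\end{equation}
Let $\AAA(x)$ be the $4\times4$ matrix whose first column has the entries $x^T\uq_ix$ and whose other three columns form $\fa(x)^T$.

A point $p\in\XX$ is singular iff $\mq(y)p=0$ for some $y\neq0$. For $p=(0,z)$ this equation reads $\fc(z)y=0$. Hence the ten singular points form the support of the scheme $Z\subset\Pi$ defined by the five maximal minors of $\fc(z)$.

\begin{obs}\label{obs-corner}
Let $M$ be a square matrix over a local ring with maximal ideal $\fm$. Suppose that its first row and first column have entries in $\fm$, and that its upper left entry is zero. Then $\det M\in\fm^2$, because every nonzero term of the determinant contains one entry of the first row and another entry of the first column.
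\end{obs}

\begin{lemm}\label{lem-ten}
a) The scheme $Z$ is reduced.

\noindent
b) There are no nonzero vectors $x,y,z$ such that
$\fb(y)x=0$, $\fc(z)y=0$ and $x^T\fc(z)=0$.

\noindent
c) We have $\rank\fb(y)=3$ for all but finitely many $y\in\PP_3$.
\end{lemm}

\begin{proof}
a) Since $Z$ has codimension $2$ in $\Pi$, the Hilbert--Burch theorem \cite[Thm~20.15]{eisenbud} gives the exact sequence
\begin{equation}\label{eq-HB}
0\lra\mo_\Pi(-5)^{4}\stackrel{\fc}{\lra}\mo_\Pi(-4)^{5}\lra\mo_\Pi\lra\mo_Z\lra0 .
\end{equation}
Thus $Z$ has length $\chi(\mo_Z)=1-5\cdot3+4\cdot6=10$. By [A1] it has ten points, so it is reduced.

\noindent
b) Suppose that such vectors exist. Then $z\in Z$. Take $x$ and $y$ as the first basis vectors of $\CC^5$ and $\CC^4$. The first row and the first column of $\fc$ now vanish at $z$, and by \eqref{eq-trilinear} its upper left entry vanishes identically. By Observation~\ref{obs-corner}, the four maximal minors that involve the first row lie in $\fm_z^2$. The fifth minor alone cannot span the two-dimensional space $\fm_z/\fm_z^2$. This contradicts a).

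\noindent
c) If $\rank\fb(y)<3$, then $\fc(z)y=\fb(y)^Tz=0$ for some $z\in Z$. The point $z$ determines $y\in\PP_3$. Indeed, otherwise two columns of $\fc$ would vanish at $z$ in a suitable basis, and all maximal minors would lie in $\fm_z^2$.
\end{proof}

Part b) says that the trilinear form \eqref{eq-trilinear} has nonzero hyperdeterminant \cite[Ch.~14]{GKZ}. The relation between this condition and the reducedness of $Z$ is known, see \cite{MMSV}.

We will use the Lefschetz theorem in Sommese's form \cite[Thm~7.1.1]{lazarsfeld}, applied to a direct sum of ample line bundles:

\smallskip
\noindent
{\sl If $N$ is the intersection of $e$ ample effective divisors in a smooth projective variety $P$, then the restriction $H^i(P,\ZZ)\to H^i(N,\ZZ)$ is an isomorphism for $i<\dim P-e$.}
\smallskip

Let $Y\subset\PP_4\times\PP_3$ be the scheme given by $y^T\AAA(x)=0$, that is, by the four equations
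\begin{equation}\label{eq-Y}
x^T\uq(y)x=0,\qquad \fb(y)x=0 .
\end{equation}
We denote by $H$ and $L$ the pullbacks of the hyperplane classes of $\PP_4$ and $\PP_3$.

\begin{prop}\label{prop-smooth}
The scheme $Y$ is a smooth irreducible threefold with $H^2(Y,\ZZ)=\ZZ H\oplus\ZZ L$. On $Y$ we have
$$
H^3=5,\qquad H^2\cdot L=9,\qquad H\cdot L^2=7,\qquad L^3=2 .
$$
\end{prop}

\begin{proof}
Suppose that the differentials of the equations \eqref{eq-Y} are dependent at a point $(x,y)\in Y$. Then there is a nonzero vector $(t,z)\in\CC\oplus\CC^3$ such that the derivatives of $t\,x^T\uq(y)x+2z^T\fb(y)x$ with respect to $x$ and $y$ vanish at that point:
$$
t\,\uq(y)x+\fb(y)^Tz=0,\qquad t\,x^T\uq_ix+2z^T\fb_ix=0\quad(i=0,\dots,3).
$$
If $t\neq0$, we can take $t=1$. The equations on the right say that $p=(x,z)$ lies on $\XX$. The equation on the left, together with $\fb(y)x=0$, says that $\mq(y)p=0$. So $p$ is a singular point of $\XX$ outside $\Pi$, contrary to [A1]. If $t=0$, the equations become $\fc(z)y=0$ and $x^T\fc(z)=0$, contrary to Lemma~\ref{lem-ten}.b.

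Thus $Y$ is a transversal intersection of four ample divisors. By the Lefschetz theorem it is connected and has the stated $H^2$. The intersection numbers are the coefficients of its class
$$
(2H+L)(H+L)^3=5HL^3+9H^2L^2+7H^3L+2H^4
$$
in $\PP_4\times\PP_3$.
\end{proof}

\section{The quintic and the projection from the plane}\label{sect-quintic}

Let $\mc_i$ be the minor of $\fa(x)$ obtained by omitting the $i$-th column, where $i=0,\dots,3$. Following \cite{CR}, we let $\mb\subset\PP_4$ be the scheme defined by these four cubics, and $X_5\supset\mb$ the scheme defined by
\begin{equation}\label{eq-laplace}
\det\AAA(x)=\sum_{i=0}^3(-1)^i\,\mc_i(x)\cdot x^T\uq_ix .
\end{equation}
For $x\notin\mb$ the kernel of $\fa(x)$ is the point
$$
\mc(x)=(\mc_0(x):-\mc_1(x):\mc_2(x):-\mc_3(x))\in\PP_3 .
$$
On the blow-up $\psi:\ttx\to X_5$ along $\mb$, the rational map $\mc$ becomes a morphism $\phi:\ttx\to\PP_3$. This is the restriction of the Bordiga conic bundle considered in \cite[Sect.~3]{CR}. Likewise, on the blow-up $\sigma:\tx\to\XX$ along $\Pi$, the projection $(x,z)\mapsto x$ becomes a morphism $\pi:\tx\to\PP_4$.

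\begin{lemm}\label{lem-quintic}
a) The scheme $X_5$ is an integral quintic, and $\mb\neq X_5$.

\noindent
b) We have $\ttx=Y$, and $\psi$, $\phi$ are the two projections.

\noindent
c) The scheme $\XX$ is integral, and $\pi$ maps $\tx$ birationally onto $X_5$.
\end{lemm}

\begin{proof}
a) The fiber of $Y\to\PP_4$ over $x$ is the linear space $\{y: y^T\AAA(x)=0\}$, so the image of $Y$ is the zero set of $\det\AAA$. As $Y$ is an irreducible threefold, this set is an irreducible hypersurface. The general fiber over it is finite and linear, hence a single point. Therefore $Y$ is birational to its image, and the image has degree $H^3=5$. So $\det\AAA$ is an irreducible quintic form. By \eqref{eq-laplace} one of the cubics $\mc_i$ is nonzero, and such a cubic cannot vanish on $X_5$.

\noindent
b) By a), the blow-up $\ttx$ is the closure in $\PP_4\times\PP_3$ of the graph of $\mc$ over $X_5\setminus\mb$. The fiber of $Y$ over a point $x\in X_5\setminus\mb$ is nonempty and lies in the kernel of $\fa(x)$, so it is the point $\mc(x)$. Hence the graph is a nonempty open subset of the variety $Y$, and its closure is $Y$.

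\noindent
c) By [A1] the scheme $\XX$ is a three-dimensional complete intersection with isolated singularities. It is therefore connected and normal, hence integral. Its equations can be written as
$$
\AAA(x)\begin{bmatrix}1\\2z\end{bmatrix}=0,
$$
so the image of $\pi$ lies in $X_5$. For $x\in X_5\setminus\mb$, the last three columns of $\AAA(x)$ are independent and the first is a linear combination of them. The system then has a unique solution $z$, and Cramer's rule gives the inverse of the projection over $X_5\setminus\mb$.
\end{proof}

The next lemma identifies $\mb$. It plays no part in the construction of the birational map or of the resolution.

\begin{lemm}\label{lem-bordiga}
If {\rm [A2]} holds, then $\mb$ is a smooth Bordiga sextic. More precisely, it is the blow-up of $\Pi$ at the ten points of $Z$, embedded by the quartics through these points.
\end{lemm}

\begin{proof}
Let $S\subset\PP_4\times\Pi$ be given by the four equations $x^T\fc(z)=0$, or equivalently by $z^T\fa(x)=0$. A linear relation among their differentials, with coefficients $y$, would contradict Lemma~\ref{lem-ten}.b. So $S$ is a smooth surface, and it is connected by the Lefschetz theorem. Over $\Pi\setminus Z$ it is the graph of the map given by the signed maximal minors of $\fc$. Hence $S$ is the blow-up of $\Pi$ along $Z$. By \eqref{eq-HB} these minors form a basis of the quartics through $Z$. It remains to show that $S$ projects isomorphically onto $\mb$, which then has degree $4^2-10=6$.

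Suppose that $\rank\fa(x)\le1$ for some $x\in\PP_4$. Then $x^T\fc(z)=0$ for all $z$ on a line $\ell\subset\Pi$. If we take $x$ as the first basis vector, the first row of $\fc$ vanishes on $\ell$. The scheme $Z\cap\ell$ is thus cut out on $\ell$ by a single quartic minor. It is finite and reduced, so it consists of four points, contrary to [A2].

Consequently, near any point of $\mb$, row and column operations bring $\fa$ to the form
$$
\begin{bmatrix}1&0&0&0\\0&1&0&0\\0&0&f_1&f_2\end{bmatrix}.
$$
There $\mb$ is the scheme $\{f_1=f_2=0\}$ and $S$ is $\mb\times\{(0:0:1)\}$.
\end{proof}

\section{Fibers of the projection onto the web}\label{sect-fibers}

Put $\Delta(y)=\det\mq(y)$. Then $S_8=\{\Delta=0\}$, and $X_8$ is the hypersurface $w^2=\Delta(y)$ in the total space of $\mo_{\PP_3}(4)$.

By \eqref{eq-Y}, the fiber $\phi^{-1}(y)$ is the zero locus of a quadratic form on the projective space $\PP(\ker\fb(y))$, which has dimension at least $1$. So $\phi:Y\to\PP_3$ is a surjective morphism of irreducible threefolds. The closed set
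$$
\Gamma=\{y\in\PP_3\,:\,\dim\phi^{-1}(y)\ge1\}
$$
therefore satisfies $\dim\phi^{-1}(\Gamma)\le2$, which gives $\dim\Gamma\le1$.

\begin{lemm}\label{lem-local}
a) Every point of $\PP_3\setminus\Gamma$ has a Zariski neighbourhood $V$ such that $\phi^{-1}(V)$ and $\pi_2^{-1}(V)$ are isomorphic over $V$.

\noindent
b) A point $y$ belongs to $\Gamma$ iff $\Delta\in\fm_y^2$. In particular, $\Delta$ is nonzero and square-free, and $\Gamma=\sing(S_8)$.
\end{lemm}

\begin{proof}
Fix a point $\eta\in\PP_3$ and an affine chart that contains it.

Suppose first that $\rank\fb(\eta)\le2$. Then $\PP(\ker\fb(\eta))$ contains a plane, so $\eta\in\Gamma$. Choose $z\neq0$ with $\fb(\eta)^Tz=0$, and take $(0,z)$ as the first basis vector of $\CC^8$. The first row and the first column of $\mq$ vanish at $\eta$, and its upper left entry vanishes identically. Observation~\ref{obs-corner} gives $\Delta\in\fm_\eta^2$.

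Now let $\rank\fb(\eta)=3$. On a neighbourhood $V$ of $\eta$ there is a regular map $g:V\to\operatorname{SL}_5(\CC)$ with $\fb(y)g(y)=[\,0\ \ I_3\,]$. The substitution $x=g(y)x'$ preserves $\Delta$ and transforms $\mq(y)$ into
$$
\begin{bmatrix}M&*&0\\ *&*&I_3\\0&I_3&0\end{bmatrix},
\qquad\text{where}\quad
M=\begin{bmatrix}\alpha&\beta\\ \beta&\gamma\end{bmatrix},\quad \alpha,\beta,\gamma\in\mo(V).
$$
It follows that
$$
\Delta=\beta^2-\alpha\gamma,\qquad
\phi^{-1}(V)\cong\{\alpha u^2+2\beta uv+\gamma v^2=0\}\subset\PP_1\times V .
$$
If $\eta\in\Gamma$, then $\alpha,\beta,\gamma$ vanish at $\eta$, so $\Delta\in\fm_\eta^2$. If $\eta\notin\Gamma$, we can make $\alpha$ invertible by applying an element of $\operatorname{SL}_2(\CC)$ to $(u,v)$ and shrinking $V$. Then $v\neq0$ on $\phi^{-1}(V)$, and in the coordinate $w=\alpha u/v+\beta$ the equation becomes $w^2=\Delta$. This proves a). Since $Y$ is smooth, it also shows that $\Delta\notin\fm_\eta^2$.

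Finally, $\Delta$ is nonzero and square-free because $\dim\Gamma\le1$.
\end{proof}

\begin{lemm}\label{lem-surfaces}
If $D\subset Y$ is an irreducible surface with $\dim\phi(D)\le1$, then $D\cdot H\cdot L$ is a nonzero multiple of $31$. In particular, $\phi$ has no two-dimensional fibers.
\end{lemm}

\begin{proof}
By Proposition~\ref{prop-smooth} the class of $D$ is $aH+bL$ with $a,b\in\ZZ$. It is nonzero because $Y$ is projective. From $0=D\cdot L^2=7a+2b$ we obtain $(a,b)=(-2k,7k)$ for an integer $k\neq0$. Hence $D\cdot H\cdot L=9a+7b=31k$. This number would vanish if $\phi(D)$ were a point.
\end{proof}

\section{The discriminant and the double octic}\label{sect-main}

A reader who assumes [A4], as in \cite{CR}, can skip the following proposition.

\begin{prop}\label{prop-A4}
The condition {\rm [A1]} implies {\rm [A4]}.
\end{prop}

\begin{proof}
Suppose that $\sing(S_8)=\Gamma$ contains an irreducible curve $C$. By Lemma~\ref{lem-ten}.c, the scheme-theoretic fiber of $\phi$ over a general point $y\in C$ is the line $\PP(\ker\fb(y))$. These lines sweep out an irreducible surface $D$ with $D\cdot H\cdot L=\deg C$. Lemma~\ref{lem-surfaces} gives $\deg C\ge31$. Since $\Delta$ is square-free, a general plane section of $S_8$ is then a reduced octic curve with at least $31$ singular points. But a reduced plane octic has at most $8\cdot7/2=28$ singular points, as one sees by intersecting it with a general polar.
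\end{proof}

We can now prove \cite[Thm~4.6]{CR} under weaker assumptions.

\begin{theo}\label{thm-main}
Let $W$ be a web that satisfies {\rm [A1]}.
\begin{itemize}
\item[a)] The threefold $\ttx$ is smooth, and $\phi=\pi_2\circ\hat\phi$ for a small resolution $\hat\phi:\ttx\to X_8$. The morphism $\hat\phi$ is an isomorphism over the smooth locus of $X_8$, and its fibers over the finitely many singular points are curves.
\item[b)] All maps in \eqref{eq-chain} are birational. Thus $\XX$, $X_8$ and the quintic $X_5$ are birational to one another. If {\rm [A2]} also holds, then $\mb\subset X_5$ is a smooth Bordiga sextic.
\end{itemize}
\end{theo}

\begin{proof}
a) The threefold $\ttx=Y$ is smooth by Proposition~\ref{prop-smooth} and Lemma~\ref{lem-quintic}.b. The double cover $X_8$ is integral and normal because $\Delta$ is square-free. Any one of the isomorphisms of Lemma~\ref{lem-local}.a defines a birational map $\hat\phi:Y\plra X_8$ with $\pi_2\circ\hat\phi=\phi$. The rational section $\hat\phi^*w$ of $\phi^*\mo_{\PP_3}(4)$ has no poles, since its square is $\phi^*\Delta$. As $Y$ is smooth, this section is regular, so $\hat\phi$ is a morphism.

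By Lemma~\ref{lem-local}.b we have $\sing(X_8)=\pi_2^{-1}(\Gamma)$. Over the complement of this set, $\hat\phi$ is a finite birational morphism onto a normal variety, hence an isomorphism. The set $\Gamma$ is finite by Proposition~\ref{prop-A4}. Over each $y\in\Gamma$ lies a single point of $X_8$, and the fiber of $\hat\phi$ over that point is $\phi^{-1}(y)$. This fiber is one-dimensional by Lemma~\ref{lem-surfaces}.

\noindent
b) The maps $\sigma$, $\pi$ and $\psi$ are birational by Lemma~\ref{lem-quintic}, and $\hat\phi$ is birational by a). The last assertion is Lemma~\ref{lem-bordiga}.
\end{proof}

\noindent
{\sl Final remarks:} a) The web of \cite[Example~2.1]{CR} satisfies [A1] but not [A2]. Hence Theorem~\ref{thm-main} covers strictly more webs than the original statement.

\noindent
b) The paper \cite{CR} also lists the contracted curves that lie over $\mb$ and classifies the singularities of $S_8$ (see \cite[Lemma~3.4, Cor.~4.7]{CR}). These further results are neither used nor reproved here.

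\end{document}
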